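\documentclass[aps,prd,reprint,groupedaddress]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Resolving the pentaquark states in fixed-target photoproduction at the LHC\\ with a recoil proton and a single muon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Earlier studies of $P_c$ photoproduction in fixed-target ultraperipheral collisions at the LHC predicted one unresolved enhancement in the dimuon rapidity distribution. We treat the recoil exactly and show that the two muons from a $P_c(4312)$, $P_c(4440)$ or $P_c(4457)$ formed on hydrogen cannot both enter the LHCb fiducial region $2<\eta<5$. The same region does give access to these states through the recoil proton and one muon. The geometrical acceptance of this channel exceeds $11\%$ for spin $1/2$ or $3/2$ and arbitrary couplings, and $20\%$ for isotropic decays. The two tracks determine both the dimuon mass and the $J/\Psi\,p$ mass. With a lead beam, the unmeasured photon transverse momentum shifts the latter by less than $7.8$ MeV in at least $83\%$ of the events. This is less than half of the smallest spacing between the three states. We also give the visible cross sections, which call for luminosities well above the present ones.
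\end{abstract}

\maketitle

The narrow structures $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ were found by the LHCb Collaboration in $\Lambda_b^0$ decays \cite{lhcb}. Their formation in $\gamma p\to J/\Psi\,p$ would establish them as resonances. This reaction has now been measured near threshold by the GlueX \cite{gluex}, $J/\psi$-007 \cite{hallc} and CLAS12 \cite{clas} experiments, and no pentaquark signal has been established. The photocouplings may be much smaller than vector meson dominance suggests \cite{jpac,clymton}. Proposals for new searches should therefore depend as little as possible on a model for these couplings.

Gon\c calves and Jaime \cite{gj} proposed a search in ultraperipheral collisions. For a lead beam on a fixed proton target they found that the dimuon rapidity distribution is enhanced near $y\approx1.8$ by a factor of 1.6 or 3, depending on the model. In their rapidity distributions the three states merge into one peak. This signal was later described as lying in the range probed by LHCb \cite{xg}. Xie, Wang and Chen \cite{xwc} studied the collider mode and concluded that the $P_c(4312)$ would be hard to identify there. The position of the fixed-target peak is the one given by the high-energy relation $\omega=(M/2)e^{y}$ between the photon energy $\omega$ and the rapidity of a meson of mass $M$. This relation is used explicitly in Ref.~\cite{xwc}, and it neglects the recoil of the proton.

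In this paper we keep the recoil and the photon transverse momentum. We first show that the dimuon signal is spread over half a unit of rapidity and lies outside the LHCb fiducial region. We then construct a two-track measurement, made inside that region, which identifies the $J/\Psi$ and separates the three states. Several ingredients come from work for Jefferson Lab. The reconstruction of an untagged photon energy from the final state, and the use of large $|t|$ to favor the resonances, underlie the $J/\psi$-007 experiment, which detects both leptons \cite{meziani,hallc}. The sensitivity of slow $J/\Psi$ mesons to the $P_c$ was studied in Ref.~\cite{paryev}, and light-cone variables were used to sharpen a dilepton mass in Ref.~\cite{pybus}. To our knowledge, the proton--muon channel in ultraperipheral collisions and the bounds on its acceptance and resolution are new. All numbers below follow from the displayed formulas, with no simulation.

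We begin with the formalism. The beam moves along $+z$ with Lorentz factor $\gamma_L$ and the target proton is at rest. We take $m=0.93827$ GeV for the proton mass and $M=3.0969$ GeV for the $J/\Psi$ mass. In the equivalent photon approximation \cite{upc},
\begin{equation}
\frac{d\sigma}{dW}=\frac{n(\omega)}{q_*}\,\sigma_{\gamma p\to J/\Psi p}(W),\qquad
\omega=\frac{W^2-m^2}{2m},\qquad q_*=\frac{W^2-m^2}{2W},
\label{epa}
\end{equation}
where $W$ is the $J/\Psi\,p$ mass and $n$ is the number of photons per unit $\ln\omega$. As usual, corrections to the $\gamma p$ amplitude from the small photon transverse momentum $\bm k$ are neglected. We keep $\bm k$ in the kinematics, because it limits the mass resolution.

For a lead beam we use the field of a point charge and exclude impact parameters $b<R$. The photon amplitude is then proportional to $\hat{\bm b}\,K_1(\omega b/\gamma_L)\,\theta(b-R)$, and the $\bm k$ spectrum is the square of its Fourier transform. With $\xi=\omega R/\gamma_L$ and $\tau=|\bm k|R$,
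\begin{equation}
\frac{dn}{d\tau}=\frac{2Z^2\alpha}{\pi}\,\tau\phi^2(\tau),\qquad
\phi(\tau)=\xi\int_1^\infty\! ds\,s\,K_1(\xi s)J_1(\tau s)
=\frac{\xi K_1(\xi)\,\tau J_0(\tau)+\xi^2K_0(\xi)J_1(\tau)}{\tau^2+\xi^2}.
\end{equation}
Parseval's identity returns the standard flux,
\begin{equation}
n=\frac{2Z^2\alpha}{\pi}\,{\cal N},\qquad
{\cal N}=\xi K_0(\xi)K_1(\xi)-\frac{\xi^2}{2}\left[K_1^2(\xi)-K_0^2(\xi)\right].
\end{equation}
Since $|J_1|<0.582$, we have $|\phi|\le\xi K_1|J_0|/\tau+0.582\,\xi^2K_0/\tau^2$. Minkowski's inequality then bounds the fraction of photons above a given $\tau$:
\begin{align}
{\rm Prob}(|\bm k|R>\tau)&\le\frac{1}{\cal N}\left[\xi K_1\sqrt{I(\tau)}+\frac{0.412\,\xi^2K_0}{\tau}\right]^2,\\
I(\tau)&=\int_\tau^\infty\frac{ds}{s}J_0^2(s)
=-\ln\frac{\tau}{2}-\gamma_E+\frac{\tau^2}{4}-\frac{3\tau^4}{128}+\frac{5\tau^6}{3456}-\dots \nonumber
\end{align}
We set $R=7.8$ fm and $\gamma_L=2700$, which corresponds to $\sqrt{s}\approx69$ GeV. For $|\bm k|=15$ and $30$ MeV one has $\tau=0.593$ and $1.186$, and $I=0.724$ and $0.255$. The bound is weakest for the $P_c(4457)$, where $\xi=0.148$, $\xi K_1=0.972$, $\xi^2K_0=0.045$ and ${\cal N}=1.559$. For all three states we obtain
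\begin{equation}
{\rm Prob}(|\bm k|<15\ {\rm MeV})>0.52,\qquad {\rm Prob}(|\bm k|<30\ {\rm MeV})>0.83 .
\label{quant}
\end{equation}

The kinematics is simplest in light-front variables \cite{lb}, $a^\pm=a^0\pm a^z$. The beam particle stays on its mass shell, so the photon has $|q^-|\simeq\omega/2\gamma_L^2+\bm k^2/2E_{\rm beam}$. This is typically 1 keV, and it is below 0.1 MeV for $|\bm k|<1$ GeV, so we set it to zero. The final state then has total minus momentum $m$ and total transverse momentum $\bm k$. Let $p$ and $P$ be the momenta of the recoil proton and of the $J/\Psi$, and define $z$ and $\bm\kappa$ by
\begin{equation}
p^-=(1-z)m,\quad \bm p_T=\bm\kappa+(1-z)\bm k,\qquad
P^-=zm,\quad \bm P_T=z\bm k-\bm\kappa .
\end{equation}
Inserting the mass-shell conditions in $W^2=m(p^++P^+)-\bm k^2$ gives
\begin{equation}
W^2=\frac{m^2}{1-z}+\frac{M^2}{z}+\frac{\bm\kappa^2}{z(1-z)} .
\label{W}
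\end{equation}
Let $E_*=(W^2+M^2-m^2)/2W$ and $p_*=(E_*^2-M^2)^{1/2}$. The solutions of Eq.~(\ref{W}) are
\begin{equation}
z=\frac{E_*+p_*x}{W},\qquad |\bm\kappa|=p_*\sqrt{1-x^2},\qquad -1\le x\le1,
\label{zx}
\end{equation}
where $x$ is the cosine of the proton polar angle in the $J/\Psi\,p$ rest frame.

We describe a resonance by its mass $M_R$, its width $\Gamma$ and its peak cross section $\sigma_R$ in $\gamma p\to J/\Psi\,p$, which we leave free. The area under the Breit--Wigner curve is $\pi\Gamma\sigma_R/2$. For an unpolarized target and after azimuthal integration, the distribution of $x$ is a convex combination of the functions $(J+\frac12)|d^J_{\lambda\mu}|^2$. Parity gives equal weights to $\pm\lambda$. For $J=1/2$ the result is $1/2$. For $J=3/2$ it is a mixture of $(1+3x^2)/4$ and $3(1-x^2)/4$. Both spins, with either parity and any couplings, are thus covered by
\begin{equation}
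w(x)=\tfrac12\left[1+\beta P_2(x)\right],\qquad |\beta|\le1 .
\label{w}
\end{equation}
The parameters of the three states are collected in Table~\ref{tab1}.

\begin{table}[t]
\caption{Masses and widths \cite{lhcb} and the derived kinematics, with energies in GeV. The last two columns give the $J/\Psi$ rapidity range at $\bm k=0$ and the photon flux of the lead beam.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & $M_R$ & $\Gamma$ & $\omega$ & $q_*$ & $p_*$ & $E_*$ & $[y_-,y_+]$ & $n$\\
\hline
$P_c(4312)$ & 4.3119 & 0.0098 & 9.44 & 2.054 & 0.6578 & 3.1660 & $[1.314,1.736]$ & 50.7\\
$P_c(4440)$ & 4.4403 & 0.0206 & 10.04 & 2.121 & 0.8097 & 3.2010 & $[1.296,1.813]$ & 48.9\\
$P_c(4457)$ & 4.4573 & 0.0064 & 10.12 & 2.130 & 0.8283 & 3.2057 & $[1.294,1.823]$ & 48.7
\end{tabular}
\end{ruledtabular}
\end{table}

We first apply this formalism to the rapidity distribution. The $J/\Psi$ rapidity satisfies $e^y=[M^2+(z\bm k-\bm\kappa)^2]^{1/2}/zm$. Equation~(\ref{zx}) and the triangle inequality give
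\begin{equation}
\left|e^{y}-e^{y_0}\right|\le\frac{|\bm k|}{m},\qquad
y_0=\ln\frac{W}{m}-{\rm artanh}\,\frac{p_*x}{E_*}.
\label{y}
\end{equation}
Even a state of zero width therefore fills an interval $[y_-,y_+]$, whose ends correspond to $x=\pm1$. These ends equal $\ln(M/zm)$ at the extreme values of $z$ allowed by Eq.~(\ref{W}), so the intervals are nested and grow with $W$. This is why rapidity cannot separate the three states. The high-energy relation would place them at $y=1.81$--$1.88$, in each case above the true upper end.

Suppose now that both muons have $\eta>2$ and a momentum above 3 GeV, the minimum for muon identification at LHCb \cite{perf}. Each muon then has velocity above $0.9993$, and hence $\ell^z/\ell^0>0.9993\tanh2>\tanh1.99$. The same inequality holds for the sum of the two momenta, so $e^y>e^{1.99}=7.31$. On the other hand, for $W\le4.46$ GeV, Eq.~(\ref{y}) gives $e^y\le6.20+|\bm k|/m$. The two conditions are incompatible for $|\bm k|<1$ GeV, a range far wider than that of coherent photon emission. Thus \emph{the dimuon acceptance of the region $\eta>2$ vanishes at all three resonances, whatever the production amplitude}. At $\bm k=0$ it vanishes up to $W=4.78$ GeV, where $y_+=1.99$.

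A similar obstacle affects the $Pb\,Ar$ and $Pb\,He$ enhancements at $y\approx1.8$ in Ref.~\cite{gj}. An accepted pair has an energy above $M\cosh1.99=11.5$ GeV. Photons of $9.4$--$10.1$ GeV cannot supply this energy on any ground-state target at rest. Fermi motion allows a $P_c$ to form at higher photon energies, but we restrict ourselves to hydrogen from here on.

We turn to the recoil proton. If it has $\eta\le2$, its polar angle is at least $\theta_c$, where $\sin\theta_c=1/\cosh2$. In that case $p^-\ge p^0-|\bm p|\cos\theta_c\ge m\sin\theta_c$. Consequently every event with
\begin{equation}
z>z_0\equiv1-\frac{1}{\cosh2}=0.7342
\label{cut}
\end{equation}
has its proton at $\eta>2$, for any $W$ and $\bm k$. We adopt Eq.~(\ref{cut}) as the selection, with $z$ measured from the proton track. It is equivalent to $x>x_0=(z_0W-E_*)/p_*$, which is almost the whole forward hemisphere (see Table~\ref{tab2}). On the resonances the selected protons have momenta of $2.6$--$4.9$ GeV. In the following we consider $W\le4.46$ GeV and any fixed $|\bm k|\le0.1$ GeV. The selected events then satisfy
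\begin{equation}
0.688\ {\rm GeV}<P^-<0.85\ {\rm GeV},\qquad |\bm P_T|<0.93\ {\rm GeV},\qquad P^+<15.2\ {\rm GeV}.
\label{ranges}
\end{equation}

Next we need the probability that one muon has $\eta>\eta_c$. Here we neglect the muon mass, since $4m_\mu^2/M^2=0.005$. The condition is $N\cdot\ell<0$, where $N=(\sinh\eta_c,0,0,\cosh\eta_c)$ and $N^2=-1$. In the $J/\Psi$ rest frame the time component of $N$ is $a=N\cdot P/M$. In terms of the angle $\chi$ between the muon and $\bm N$, the condition becomes
\begin{equation}
\cos\chi>c=\frac{a}{\sqrt{1+a^2}},\qquad a=\frac{P^-e^{\eta_c}-P^+e^{-\eta_c}}{2M}.
\label{cap}
\end{equation}
For $\eta_c\ge2$, Eq.~(\ref{ranges}) gives $c>0$. The muons are back to back, so exactly one of them passes when $|\cos\chi|>c$. For any $J/\Psi$ density matrix, the distribution of $\cos\chi$ is $\frac34\rho\sin^2\chi+\frac38(1-\rho)(1+\cos^2\chi)$. Here $\rho\in[0,1]$ is the population of zero spin projection along $\bm N$. Integration gives the probability
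\begin{equation}
\Pi(c,\rho)=1-c-\tfrac14(3\rho-1)\,c\,(1-c^2),
\label{Pi}
\end{equation}
which decreases with both $c$ and $\rho$.

Set $\eta_c=2$ and $u=gz$, where $g=e^2m/M=2.2387$. From $P^+\ge M^2/P^-$ we get $a\le(u-u^{-1})/2$, that is, $c\le(u^2-1)/(u^2+1)$. Therefore
\begin{equation}
\Pi\ge\frac{2}{1+u^2}\quad(\rho=1/3),\qquad\quad
\Pi\ge f(u)\equiv\frac{2(1+3u^2)}{(1+u^2)^3}\quad(\mbox{any }\rho).
\label{Pibound}
\end{equation}
These bounds depend only on $z$, so they can be integrated with Eq.~(\ref{w}). If the $P_c$ and the $J/\Psi$ both decay isotropically, the acceptance is at least
\begin{equation}
A_{\rm iso}=\frac{W}{gp_*}\left(\arctan u_1-\arctan u_0\right),\qquad
u_0=gz_0=1.6436,\qquad u_1=\frac{g(E_*+p_*)}{W}.
\label{Aiso}
\end{equation}
In the general case, $\int_{x_0}^1 wf\,dx$ is linear in $\beta$, so its minimum is at $\beta=\pm1$. Moreover $f''=24u^2(5u^2-3)/(1+u^2)^5>0$ for $u\ge u_0$. By Jensen's inequality the acceptance is at least
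\begin{equation}
A_{\min}=\min_{\beta=\pm1}F\,f\!\left(g\,\frac{E_*+p_*\bar x}{W}\right),
\label{Amin}
\end{equation}
where
\begin{equation}
F=\int_{x_0}^1 w\,dx=\frac{1-x_0}{2}+\beta\,\frac{x_0(1-x_0^2)}{4},\qquad
F\bar x=\int_{x_0}^1 xw\,dx=\frac{1-x_0^2}{4}+\beta\,\frac{1+2x_0^2-3x_0^4}{16}.
\end{equation}
The results are listed in Table~\ref{tab2}. The minimum is at $\beta=1$, since $\beta=-1$ gives $0.146$, $0.128$ and $0.126$.

It remains to remove tracks with $\eta>5$. Such a proton has $|\bm p_T|<0.07$ GeV, which requires $x>0.99$. Dropping this range lowers either integral by less than $0.0025$. For the muon, Eqs.~(\ref{ranges}) and (\ref{cap}) with $\eta_c=5$ give $a>16.4$. Hence $\Pi\le\frac32(1-c)\le3/(4a^2)<0.0028$, which applies to about half of the events. The total loss is below $0.004$. \emph{The proton and one muon thus lie in $2<\eta<5$ in more than $11\%$ of the $P_c\to\mu^+\mu^-p$ decays for any couplings, and in more than $20\%$ for isotropic decays.}

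The accepted muon is also fast enough to be identified. It has $\ell^-<e^{-4}\ell^+$ and $|\bm\ell_T|<e^{-2}\ell^+$, so
\begin{equation}
M^2=2\,\ell\cdot P\le\ell^+\left(P^-+e^{-4}P^++2e^{-2}|\bm P_T|\right).
\end{equation}
With Eq.~(\ref{ranges}) this gives $\ell^0\ge\ell^+/2>3.4$ GeV.

\begin{table}[t]
\caption{The proton--muon channel. $F$ and $\bar x$ refer to $\beta=1$. The lower bounds $A_{\min}$ and $A_{\rm iso}$ are given before the loss at $\eta>5$, which is below 0.004. The last two columns are the visible cross sections of Eq.~(\ref{vis}) for $\sigma_R=1$ nb, isotropic decays and $|\bm k|<30$ MeV.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & $x_0$ & $u_1$ & $F$ & $\bar x$ & $A_{\min}$ & $A_{\rm iso}$ & $Pb\,p$ (pb) & $pp$ (fb)\\
\hline
$P_c(4312)$ & 0.000 & 1.9853 & 0.500 & 0.625 & 0.128 & 0.234 & 4.3 & 1.3\\
$P_c(4440)$ & 0.073 & 2.0220 & 0.482 & 0.647 & 0.120 & 0.213 & 7.7 & 2.3\\
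$P_c(4457)$ & 0.081 & 2.0261 & 0.480 & 0.650 & 0.119 & 0.211 & 2.4 & 0.7
\end{tabular}
\end{ruledtabular}
\end{table}

We now show that these two tracks are sufficient, although the photon and the other muon are both unobserved. From the measured momenta define $t=2m(m-p^0)$, $\zeta=\ell^-/zm$ and
\begin{equation}
\widehat M^2=\frac{(\bm\ell_T+\zeta\bm p_T)^2+m_\mu^2}{\zeta(1-\zeta)},\qquad\quad
\widehat W^2=m^2+\frac{M^2-t}{z}.
\label{est}
\end{equation}
The true dimuon mass is given by the two-body formula (\ref{W}) applied to the muons, whose relative transverse momentum is $\bm\ell_T-\zeta\bm P_T=\bm\ell_T+\zeta\bm p_T-\zeta\bm k$. It differs from $\widehat M$ only through the term $\zeta\bm k$. The accepted muon has $\zeta<e^{-4}P^+/P^-<0.41$, so the triangle inequality yields
\begin{equation}
|\widehat M-M|\le\sqrt{\frac{\zeta}{1-\zeta}}\;|\bm k|\le0.84\,|\bm k| .
\label{dM}
\end{equation}
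The value of $M$ is not an input to $\widehat M$. The $J/\Psi$ therefore appears as a narrow peak in this variable, and the continuum can be measured in its sidebands.

For the second variable, we use $-t=(\bm p_T^2+z^2m^2)/(1-z)$. This shows that $\widehat W^2$ is the right-hand side of Eq.~(\ref{W}) with $\bm\kappa$ replaced by $\bm p_T$. Hence
\begin{equation}
\widehat W^2-W^2=\frac{2\,\bm\kappa\cdot\bm k+(1-z)\bm k^2}{z}.
\label{dW2}
\end{equation}
In the selected sample $|\bm\kappa|/zW\le p_*/z_0W<0.254$ and $(1-z)/z<0.363$. For $|\bm k|\le0.1$ GeV it follows that, event by event,
\begin{equation}
|\widehat W-W|\le0.26\,|\bm k| .
\label{dW}
\end{equation}
No angular average has been taken, so the linear polarization of the photons does not affect this bound. By Eq.~(\ref{quant}), \emph{the shift is below $3.9$ MeV in more than $52\%$ of the events and below $7.8$ MeV in more than $83\%$}. The spacings between the three states are 128 and 17 MeV.

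The effect of the detector can be estimated by differentiating Eq.~(\ref{est}) with respect to the proton momentum and polar angle:
\begin{equation}
\frac{\partial\widehat W}{\partial\ln|\bm p|}=\frac{2m\bm p^2/p^0+(\widehat W^2-m^2)(1-z-m/p^0)}{2z\widehat W},\qquad
\frac{\partial\widehat W}{\partial\theta}=\frac{(\widehat W^2-m^2)\,|\bm p_T|}{2zm\widehat W}.
\end{equation}
At the $P_c(4440)$ the first derivative is $0.76$ GeV at $x=x_0$ and $0.88$ GeV at $x=1$, and the second is below $2.6$ GeV. A momentum resolution of $0.5\%$ \cite{perf} and an assumed angular resolution of 1 mrad thus contribute about 5 MeV. Both this contribution and the shift (\ref{dW}) are smaller than the natural half-width of the $P_c(4440)$, which is the largest single cause of overlap between the two upper states.

The gain in contrast over the rapidity distribution depends on the nonresonant cross section $\sigma_B$, so the following comparison is a model estimate. We neglect interference and detector smearing, evaluate the background at $\bm k=0$, and write $r=\sigma_R/\sigma_B(M_R)$.

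Because the rapidity intervals are nested, every nonresonant event with $W<M_R$ falls inside the interval $[y_-,y_+]$ of the resonance. Assume that $\sigma_B/(W-m-M)^2$ does not increase with $W$, as in the STARlight parametrization \cite{starlight}. Since $n/q_*$ decreases with $W$, Eq.~(\ref{epa}) bounds the signal-to-background ratio in that interval by
\begin{equation}
\left(\frac SB\right)_{y}\le\frac{3\pi}{2}\,\frac{\Gamma}{M_R-m-M}\;r ,
\end{equation}
which is $0.24\,r$ for the $P_c(4440)$.

At the peak of the $\widehat W$ spectrum the ratio is instead $h\,rA/A_B$. Here $A$ and $A_B$ are the signal and background acceptances, and $h$ is the average of $[1+4(\widehat W-W)^2/\Gamma^2]^{-1}$. For the $P_c(4440)$, Eqs.~(\ref{quant}) and (\ref{dW}) give $h\ge0.52\times0.874+0.31\times0.635>0.65$. The cut (\ref{cut}) keeps $4.24<|t|<7.42$ GeV$^2$ out of a range that starts at $0.55$ GeV$^2$. For a dipole form $d\sigma_B/dt\propto(1-t/m_s^2)^{-4}$ \cite{fs} with $m_s\le1.5$ GeV, this is at most $5.8\%$ of the background. In the selected range $c\ge0.445$, so $\Pi<0.645$ and $A_B<0.038$. We find
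\begin{equation}
\left(\frac SB\right)_{\widehat W}\gtrsim3.5\,r\quad(\mbox{isotropic decays}),\qquad
\left(\frac SB\right)_{\widehat W}\gtrsim1.9\,r\quad(\mbox{any couplings}).
\end{equation}
For the same resonance strength, the contrast improves by factors of about 15 and 8, respectively. The gain would be smaller if the background flattens at large $|t|$, as the GlueX data suggest closer to threshold \cite{gluex}.

Finally, we give the rates. For a narrow resonance, Eq.~(\ref{epa}) leads to the visible cross section
\begin{equation}
\sigma_{\rm vis}=n_{30}\,\frac{\pi\Gamma}{2q_*}\,\sigma_R\,{\cal B}_{\mu\mu}\,A,
\label{vis}
\end{equation}
where ${\cal B}_{\mu\mu}=0.0596$ and $n_{30}$ is the flux with $|\bm k|<k_0=30$ MeV. For lead we use $n_{30}=0.83\,n$. The kinematic bounds do not depend on the beam species, so they also apply to a 6.8 TeV proton beam. At such small $|\bm k|$ the proton acts as a point charge, with $dn=(\alpha/\pi)\,\bm k^2d\bm k^2/(\bm k^2+q_0^2)^2$ and $q_0=\omega/\gamma_L$. This gives
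\begin{equation}
n_{30}=\frac{\alpha}{\pi}\left[\ln\left(1+\frac{k_0^2}{q_0^2}\right)-\frac{k_0^2}{k_0^2+q_0^2}\right]=0.012 .
\end{equation}
The results are shown in Table~\ref{tab2} and scale linearly with the unknown $\sigma_R$. For $\sigma_R=1$ nb, a sample of 100 $P_c(4440)$ events requires about 13 pb$^{-1}$ of $Pb\,p$ collisions or 44 fb$^{-1}$ of $pp$ collisions. The present SMOG2 target delivers of order 0.1 fb$^{-1}$ per year with proton beams \cite{smog2}. At that luminosity the LHC does not compete with Jefferson Lab. Our acceptances are also purely geometrical. Losses in the magnet, trigger and identification efficiencies, and backgrounds from misidentified hadrons require a detector simulation.

To summarize, we have studied $P_c$ photoproduction in fixed-target collisions at the LHC with exact recoil kinematics. The dimuon signal considered so far is spread over $1.29<y<1.83$, cannot distinguish the three states, and has no acceptance in $2<\eta<5$. The recoil proton and one muon have an acceptance above $11\%$ in the same region, for spin $1/2$ or $3/2$ and any couplings. They identify the $J/\Psi$ and fix the $J/\Psi\,p$ mass to within $0.26\,|\bm k|$, typically a few MeV. A search that separates the $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ therefore needs no extension of the LHCb angular coverage, although it does need a much higher luminosity on hydrogen.

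\begin{thebibliography}{99}

\bibitem{lhcb} R. Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 122}, 222001 (2019).

\bibitem{gluex} A. Ali {\it et al.} (GlueX), Phys. Rev. Lett. {\bf 123}, 072001 (2019); S. Adhikari {\it et al.} (GlueX), arXiv:2304.03845.

\bibitem{hallc} B. Duran {\it et al.}, Nature {\bf 615}, 813 (2023); S. Joosten {\it et al.} ($J/\psi$-007), arXiv:2602.14416.

\bibitem{clas} P. Chatagnon {\it et al.} (CLAS), arXiv:2602.22128.

\bibitem{jpac} D. Winney {\it et al.} (JPAC), arXiv:2305.01449.

\bibitem{clymton} S. Clymton, S.-H. Kim and H.-C. Kim, arXiv:2606.11808.

\bibitem{gj} V. P. Gon\c calves and M. M. Jaime, Phys. Lett. B {\bf 805}, 135447 (2020), arXiv:1911.10886.

\bibitem{xg} Y.-P. Xie and V. P. Gon\c calves, arXiv:2012.07501.

\bibitem{xwc} Y.-P. Xie, X.-Y. Wang and X. Chen, arXiv:2007.11414.

\bibitem{meziani} Z.-E. Meziani {\it et al.}, arXiv:1609.00676.

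\bibitem{paryev} E. Ya. Paryev, arXiv:2211.16037.

\bibitem{pybus} J. R. Pybus {\it et al.}, arXiv:2409.18463.

\bibitem{upc} G. Baur, K. Hencken, D. Trautmann, S. Sadovsky and Y. Kharlov, Phys. Rept. {\bf 364}, 359 (2002); C. A. Bertulani, S. R. Klein and J. Nystrand, Ann. Rev. Nucl. Part. Sci. {\bf 55}, 271 (2005).

\bibitem{lb} G. P. Lepage and S. J. Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).

\bibitem{perf} R. Aaij {\it et al.} (LHCb), Int. J. Mod. Phys. A {\bf 30}, 1530022 (2015).

\bibitem{starlight} S. R. Klein, J. Nystrand, J. Seger, Y. Gorbunov and J. Butterworth, Comput. Phys. Commun. {\bf 212}, 258 (2017).

\bibitem{fs} L. Frankfurt and M. Strikman, Phys. Rev. D {\bf 66}, 031502 (2002).

\bibitem{smog2} O. Boente Garcia {\it et al.}, Phys. Rev. Accel. Beams {\bf 27}, 111001 (2024), arXiv:2407.14200.

\end{thebibliography}

\end{document}
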